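# Analytic and probabilistic harmonicity without side conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-Q. Chen proved that the martingale and weak notions of harmonicity for a regular symmetric Dirichlet form agree for locally bounded functions satisfying two tail conditions. We characterize harmonic functions analytically with no hypothesis on the function or on the form: a function is harmonic exactly when its truncations solve the weak equation up to an error that vanishes in a weighted total variation norm. We also show that the ordinary weak equation, or inequality, is equivalent to the martingale, or supermartingale, property whenever its defining integrals converge absolutely. In particular, Chen's second tail condition is superfluous. Examples show that the truncations and the weight are both necessary.

## 1. Setting and known results

Let $E$ be a locally compact separable metric space and $m$ a Radon measure of full support. Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form on $L^2(E;m)$, with Hunt process $X$. Neither irreducibility nor transience is assumed.

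Functions are Borel and vanish at the cemetery $\partial$, and $X_\infty=\partial$. Elements of the extended Dirichlet space $\mathcal F_e$ are taken quasi-continuous. The Beurling–Deny formula reads
$$\mathcal E(f,v)=\tfrac12\mu^c_{\langle f,v\rangle}(E)+\tfrac12\iint (f(x)-f(y))(v(x)-v(y))\,J(dx,dy)+\int fv\,d\kappa. \tag{1}$$

Fix an open set $D$. We write $U\Subset D$ if $U$ is open with compact closure in $D$. Put
$$\tau_G=\inf\{t\ge0:X_t\notin G\},\qquad \mathcal C(D)=\mathcal F\cap C_c(D),\qquad \mathcal F^G=\{v\in\mathcal F:v=0\text{ q.e. off }G\}.$$
Let $\mathcal F_{\rm loc}(D)$ consist of the functions that agree q.e. on each $U\Subset D$ with an element of $\mathcal F$.

A function $u:E\to\mathbb R$ is **harmonic** in $D$ if, for every $U\Subset D$ and q.e. $x\in U$, the process $u(X_{t\wedge\tau_U})$ is a right-continuous uniformly integrable $\mathbf P_x$-martingale. Right-continuity is automatic here: if $\xi$ is the terminal value, then $u=\mathbf E_\cdot\xi^+-\mathbf E_\cdot\xi^-$ is a difference of excessive functions of the killed process. **Superharmonic** and **subharmonic** functions are defined in the same way, using right-continuous super- and submartingales.

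Chen [C, Theorem 2.11] assumes the following for all $U\Subset V\Subset D$.

* **(C0)** $u$ is bounded on $U$.
* **(C1)** $\iint_{U\times V^c}|u(y)|\,J(dx,dy)<\infty$.
* **(C2)** $1_U\mathbf E_\cdot[((1-\phi)|u|)(X_{\tau_U})]\in(\mathcal F^U)_e$, where $\phi\in\mathcal C(D)$, $0\le\phi\le1$ and $\phi=1$ on $V$.

He proves that $u$ is then harmonic if and only if $u\in\mathcal F_{\rm loc}(D)$ and $\mathcal E(u,v)=0$ for all $v\in\mathcal C(D)$.

The main later results are these.

* Chen and Kuwae [CK] extended the theorem to subharmonic functions, under (C0)–(C2).
* Ma, Zhu and Zhu [MZZ] treated locally bounded functions for non-symmetric forms. We do not consider such forms.
* Kuwae, Lei and Marini [KLM] removed (C0). Their weak subsolutions are required to be locally in $\mathcal F_e$ and to satisfy a tail condition on all of $E$, and they use a substitute for (C2).
* Klimsiak and Rozkosz [KR2, Theorem 2.4] showed that nonnegative, locally bounded harmonic functions lie in the local domain.

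Conditions (C0)–(C2) are still imposed in recent work such as [O].

## 2. New results

### The pairing

Let $u$ be quasi-continuous on $D$. A quasi-open Borel set $G$ with compact closure in $D$ is **admissible** for $u$ if there is $f\in\mathcal F_e$ with
$$u=f\ \text{ q.e. on }G,\qquad \iint_{G\times E}|u-f|(y)\,J(dx,dy)<\infty. \tag{2}$$
For bounded $v\in\mathcal F^G$ we then put
$$\mathcal E(u,v)=\mathcal E(f,v)-\iint v(x)\,(u-f)(y)\,J(dx,dy). \tag{3}$$
This is formula (1) for $u$, with $\mu^c_{\langle u,v\rangle}:=\mu^c_{\langle f,v\rangle}$ and all integrals absolutely convergent. It does not depend on $G$ or $f$, because $\mu^c_{\langle g\rangle}(\{g=0\})=0$ for $g\in\mathcal F_e$ [CF, §4.3]. We use it in two situations.

**The domain of the weak equation.** Let $\mathcal D(D)$ consist of the functions $u$ that agree q.e. on each $U\Subset D$ with an element of $\mathcal F_e$ and satisfy
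$$\iint|u(x)-u(y)|\,|v(x)-v(y)|\,J(dx,dy)<\infty\qquad\text{for all }v\in\mathcal C(D).$$
No regularity is required outside $D$.

We have $u\in\mathcal D(D)$ if and only if every $U\Subset D$ is admissible. Sufficiency is clear. For necessity, take $v\in\mathcal C(D)$ equal to $1$ on $U$, and $f\in\mathcal F_e$ equal to $u$ near $\operatorname{supp}v$. Then $g=u-f$ satisfies $|g(y)|=|g(x)-g(y)||v(x)-v(y)|$ on $U\times E$, and the right side is $J$-integrable.

Recall that $J(U\times V^c)<\infty$ for $U\Subset V$. Hence, under (C0), $u\in\mathcal D(D)$ means exactly that $u\in\mathcal F_{\rm loc}(D)$ and (C1) holds.

**Weights.** A **weight** on $U\Subset D$ is a function $\rho\in\mathcal F^U$ such that $0<\rho\le1$ q.e. on $U$ and $\mathcal E(\rho,v)\ge0$ for all $0\le v\in\mathcal F^U$. Its test class is
$$\mathcal T_\rho=\{v\in\mathcal F:\ |v|\le\rho\,1_{\{\rho>\varepsilon\}}\text{ q.e. for some }\varepsilon>0\}.$$

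Suppose $w$ is bounded on $E$, quasi-continuous on $D$, and $\rho w\in\mathcal F$. Then each set $\{\rho>\varepsilon\}$ is admissible for $w$, so $\mathcal E(w,v)$ is defined on $\mathcal T_\rho$. To see this, take $f=\chi(\rho)\rho w\in\mathcal F$, where $\chi$ is bounded and Lipschitz, $\chi(0)=0$, and $\chi(t)=1/t$ for $t\ge\varepsilon/2$. Then $w-f$ is bounded and vanishes on $\{\rho>\varepsilon/2\}$, while
$$J(\{\rho>\varepsilon\}\times\{\rho\le\varepsilon/2\})\le8\varepsilon^{-2}\mathcal E(\rho,\rho).$$

### Statements

Write $u_{jk}=(-j)\vee u\wedge k$ for $j,k\in\mathbb N$. The limit $j,k\to\infty$ means $\min(j,k)\to\infty$.

**Theorem 1.** An arbitrary Borel function $u:E\to\mathbb R$ is harmonic in $D$ if and only if the following holds.

> **(R)** The function $u$ is quasi-continuous on $D$, and every $U\Subset D$ has a weight $\rho$ such that $\rho u_{jk}\in\mathcal F$ for all $j,k$ and
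> $$\delta_{jk}:=\sup_{v\in\mathcal T_\rho}|\mathcal E(u_{jk},v)|\longrightarrow0\qquad(j,k\to\infty).$$

For most processes of interest the weight can be omitted. Let $R^U_\alpha$ be the resolvent of $X$ killed on leaving $U$, and consider the following condition.

> **(P)** For every $U\Subset D$ and every bounded Borel $h>0$ on $U$, the function $R_1^Uh$ is q.e. bounded away from zero on compact subsets of $U$.

It holds if $X$ is Feller and strong Feller, since $R_1^Uh$ is then continuous and positive in $U$ [Ch]. This covers the stable-like processes, uniformly elliptic diffusions and jump diffusions considered in [C].

**Theorem 2.** The following condition always implies that $u$ is harmonic in $D$.

> **(T)** The function $u$ is quasi-continuous on $D$, all $u_{jk}$ lie in $\mathcal F_{\rm loc}(D)$, and for every $U\Subset D$,
> $$\sup\{|\mathcal E(u_{jk},v)|:v\in\mathcal C(U),\ |v|\le1\}\longrightarrow0\qquad(j,k\to\infty).$$

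Under (P), it is equivalent to harmonicity. Consequently, under (P), a function harmonic in each member of an open cover of $D$ by subsets of $D$ is harmonic in $D$.

The next theorem treats the ordinary weak formulation on its whole domain.

**Theorem 3.** For $u\in\mathcal D(D)$ the following are equivalent.

1. $\mathcal E(u,v)\ge0$ for all $0\le v\in\mathcal C(D)$.
2. $u$ is superharmonic in $D$.
3. For all $U\Subset D$ and q.e. $x\in U$, $u(X_{t\wedge\tau_U})$ is a local $\mathbf P_x$-supermartingale.
4. For all $U\Subset D$ and q.e. $x\in U$, it is a $\mathbf P_x$-supermartingale and $\mathbf E_x\sup_t|u(X_{t\wedge\tau_U})|<\infty$.

Membership in $\mathcal D(D)$ is often automatic. For $w\ge0$ and $\phi\in\mathcal C(D)$, put
$$I(w,\phi)=\tfrac12\int w^2\,d\mu^c_{\langle\phi\rangle}+\tfrac12\iint w(x)w(y)(\phi(x)-\phi(y))^2\,J(dx,dy).$$

**Theorem 4.**

(a) If $u$ is superharmonic in $D$ and satisfies (C0), and $u^-$ satisfies (C1), then $u\in\mathcal F_{\rm loc}(D)$ and $u$ satisfies (C1).

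(b) Under (P), every superharmonic function in $D$ satisfies (C1).

(c) If $u$ is subharmonic in $D$, $\phi\in\mathcal C(D)$ and $I(u^+,\phi)<\infty$, then $\phi u^+\in\mathcal F_e$ and $\mathcal E(\phi u^+,\phi u^+)\le I(u^+,\phi)$.

**Corollary 5.** In each of the following cases, $u$ is harmonic in $D$ if and only if $u\in\mathcal D(D)$ and $\mathcal E(u,v)=0$ for all $v\in\mathcal C(D)$.

(i) (C0) holds, and one of $u^+,u^-$ satisfies (C1).

(ii) (C0) and (P) hold.

(iii) (C1) holds, and for each compact $K\subset D$ there is $\phi\in\mathcal C(D)$ with $\phi=1$ on $K$ and $I(|u|,\phi)<\infty$.

Theorems 3 and 4(a) delete (C2) from the equivalence theorems of [C] and [CK]. Theorem 3 covers a larger class of functions than [KLM] and needs no substitute for (C2). Theorem 1 covers all harmonic functions, including those for which the weak equation is undefined. Section 7 shows that these gains are strict.

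The idea of asking truncations to solve an equation up to small total variation comes from the renormalized solutions of Dal Maso, Murat, Orsina and Prignet [DMOP]. Klimsiak and Rozkosz [KR1] carried it to global Poisson equations for transient Dirichlet forms with finite smooth measure data. Our problem is local and has arbitrary exterior values, which forces the weight and the two independent truncation levels. The product identity used in Lemma 9 and Theorem 4(c) is the familiar ground-state (IMS) identity.

## 3. Preliminaries

Let $G$ be a relatively compact quasi-open Borel set, and put $\tau=\tau_G$. Let $P_t$ and $R_\alpha$ be the semigroup and resolvent of $X$ killed at $\tau$. Write $(a,b)=\int_Gab\,dm$ and
$$H_\alpha w=\mathbf E_\cdot[e^{-\alpha\tau}w(X_\tau)],\qquad Hw=\mathbf E_\cdot w(X_\tau),\qquad \eta_\alpha=\mathbf E_\cdot e^{-\alpha\tau}=1-\alpha R_\alpha1,$$
$$Q_\alpha w=\alpha R_\alpha w+H_\alpha w=\int_0^\infty\alpha e^{-\alpha t}\,\mathbf E_\cdot w(X_{t\wedge\tau})\,dt,\qquad \mathcal E^{(\alpha)}(a,b)=\alpha(a-\alpha R_\alpha a,b).$$
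We add a superscript $G$ when two sets are in use. Properly exceptional sets are discarded without comment.

We use the following standard facts; see [FOT, Chapters 1, 2, 4, 5] and [CF, Chapters 3, 4].

**(F1)** The killed process is symmetric, with Dirichlet form $(\mathcal E,\mathcal F^G)$. For $f\in\mathcal F$ and $h\in L^2(G)$,
$$\mathcal E(f,R_\alpha h)+\alpha(f,R_\alpha h)=(f-H_\alpha f,h).$$
For $a\in L^2(G)$, $\mathcal E^{(\alpha)}(a,a)$ increases to $\mathcal E(a,a)$ if $a\in\mathcal F^G$, and to $\infty$ otherwise. For $v\in\mathcal F^G$, $\alpha R_\alpha v\to v$ in $\mathcal E_1$-norm. If $G$ is open, $\mathcal C(G)$ is dense in $\mathcal F^G$.

**(F2)** Let $w$ be quasi-continuous on an open set $O$. For q.e. starting point, almost surely $w(X_{t_n})\to w(y)$ whenever $(t_n)$ is bounded and $X_{t_n}\to y\in O$. Conversely, a finite function that is right-continuous along paths before $\tau_O$, for q.e. starting point, is quasi-continuous on $O$. An a.e. inequality between quasi-continuous functions on a quasi-open set holds q.e.

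**(F3)** Let $G$ be open and $\alpha\ge0$. An $\alpha$-excessive function of the killed process that is finite a.e. is finite q.e. and quasi-continuous on $G$. If a path functional $Z\ge0$ satisfies $1_{\{t<\tau\}}Z\circ\theta_t\uparrow Z$ as $t\downarrow0$, then $\mathbf E_\cdot Z$ is excessive. So is every quasi-continuous $w\ge0$ with $\beta R_\beta w\le w$ a.e. for all $\beta>0$.

**(F4)** There is a Lévy system $(N,A)$, with $J(dx,dy)=N(x,dy)\mu_A(dx)$. For $\varphi,h\ge0$,
$$\Big(\mathbf E_\cdot\int_0^\tau e^{-\alpha t}\varphi(X_t)\,dA_t,\ h\Big)=\int\varphi\,R_\alpha h\,d\mu_A.$$

We also need a **density remark**. Let $U$ be open and admissible for $u$, and let $v\in\mathcal F^U$ take values in a compact interval containing $0$. By (F1) and truncation, $v$ is the $\mathcal E_1$-limit and q.e. limit of functions $v_n\in\mathcal C(U)$ with values in that interval. By (3) and dominated convergence, $\mathcal E(u,v_n)\to\mathcal E(u,v)$.

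**Lemma 6 (weak Dynkin formula).**

(a) Let $g\ge0$ vanish q.e. on $G$ and be quasi-continuous on a neighbourhood of $\overline G$. Then, for $h\ge0$,
$$(H_\alpha g,h)=\iint R_\alpha h(x)\,g(y)\,J(dx,dy). \tag{4}$$

(b) Let (2) hold with $f\in\mathcal F$. Then $Q_\alpha|u|\in L^1(G)$. For bounded $h$ and bounded $v\in\mathcal F^G$,
$$\mathcal E(u,R_\alpha h)=(u-Q_\alpha u,h),\qquad \mathcal E(u,v)=\lim_{\alpha\to\infty}\alpha(u-Q_\alpha u,v). \tag{5}$$

*Proof.* (a) Start in $G$. On $\{\tau<\infty\}$ we have $X_{\tau-}\in\overline G$, so $g(X_{\tau-})=0$ by (F2). Hence
$$e^{-\alpha\tau}g(X_\tau)=\sum_{0<t\le\tau}e^{-\alpha t}g(X_t)1_{\{X_{t-}\ne X_t\}}.$$
The expectation of this sum is $\mathbf E_\cdot\int_0^\tau e^{-\alpha t}Ng(X_t)\,dA_t$. Now apply (F4).

(b) By (F1), $\mathcal E(f,R_\alpha h)=(f-Q_\alpha f,h)$. Put $g=u-f$. Part (a), applied to $g^\pm$, shows that $H_\alpha|g|\in L^1(G)$ and
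$$-\iint R_\alpha h(x)g(y)\,J(dx,dy)=-(H_\alpha g,h)=(g-Q_\alpha g,h).$$
Adding gives the first identity. For the second, take $h=\alpha v$. Then $\alpha R_\alpha v\to v$ in $\mathcal E_1$-norm and boundedly q.e., so (3) passes to the limit. ∎

For the rest of this section, $G=U$ is open. Put
$$p=\mathbf P_\cdot(\tau=\infty),\qquad U^0=U\cap\{p=0\},\qquad U^1=U\cap\{p=1\}.$$
Call $w$ **invariant on $U^1$** if $w(X_t)=w(x)$ for all $t$, $\mathbf P_x$-a.s., for q.e. $x\in U^1$.

**Lemma 7.** The sets $U^0$ and $U^1$ are quasi-open and absorbing for the killed process, and they cover $U$ q.e. The measure
$$\pi(dx,dy)=1_{U^1}(x)\,m(dx)R_1(x,dy)$$
is symmetric, with marginals $m|_{U^1}$. Moreover:

(a) If $w$ is quasi-continuous on $U$ and $w(x)=w(y)$ $\pi$-a.e., then $w$ is invariant on $U^1$.

(b) If $w\in L^2(U)$ and $R_1w\le w$ a.e. on $U^1$, then $w(x)=w(y)$ $\pi$-a.e.

*Proof.* Since $P_tp=p$, the function $p=R_1p$ is quasi-continuous. Since $m(U)<\infty$,
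$$(p,1)=(p,P_t1)\to(p,p)\qquad(t\to\infty).$$
Thus $p\in\{0,1\}$ a.e., and hence q.e. The process $p(X_t)1_{\{t<\tau\}}$ is the right-continuous martingale closed by $1_{\{\tau=\infty\}}$. It is therefore constant, and both sets are absorbing. The statement about $\pi$ follows by symmetry, because $R_11=1$ on $U^1$.

(a) By Fubini's theorem and right-continuity, the function
$$x\mapsto\mathbf P_x\big(w(X_\cdot)\text{ is not constant on }[0,\tau)\big)$$
vanishes a.e. on $U^1$. It is excessive by (F3), so it vanishes q.e. there.

(b) The functions $w$ and $R_1w$ have the same integral over $U^1$, so they agree a.e. there. Hence
$$\iint(w(x)-w(y))^2d\pi=2\int_{U^1}w(w-R_1w)\,dm=0.\qquad∎$$

**Lemma 8.** A function $u$ is harmonic in $D$ if and only if, for every $U\Subset D$,
$$u\text{ is invariant on }U^1,\qquad H|u|<\infty\ \text{ and }\ u=Hu\ \text{ q.e. on }U^0. \tag{6}$$

*Proof.* Suppose (6) holds. Started in $U^0$, the process $u(X_{t\wedge\tau})$ is the martingale closed by $u(X_\tau)$. It is right-continuous because $Hu^\pm$ are excessive. Started in $U^1$, it is constant.

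Conversely, let $u$ be harmonic. Uniform integrability gives the assertion on $U^0$. With initial measure $m|_{U^1}$, the process $X$ is stationary and $u(X_s)$ converges a.s. Thus $u(X_{s+t})-u(X_s)$ has a law independent of $s$ and tends to $0$ as $s\to\infty$. So $u(X_t)=u(X_0)$ a.s., and Lemma 7(a) applies. ∎

When $U^1$ is exceptional, (6) is the mean value property of [C, Theorem 2.11(ii)], and the lemma is elementary; compare [KR2, Proposition 2.3].

**Lemma 9.** If $\phi\in\mathcal F^U$ is bounded and $|w|\le M$ on $U$, then
$$\mathcal E^{(\alpha)}(\phi w,\phi w)\le\mathcal E^{(\alpha)}(w,\phi^2w)+M^2\big[\mathcal E(\phi,\phi)-\alpha(\eta_\alpha,\phi^2)\big].$$

*Proof.* With the symmetric measure $\pi_\alpha=\alpha^2m(dx)R_\alpha(x,dy)$ on $U\times U$,
$$\mathcal E^{(\alpha)}(a,b)=\tfrac12\iint(a(x)-a(y))(b(x)-b(y))\,d\pi_\alpha+\alpha(\eta_\alpha,ab).$$
Expanding gives
$$\mathcal E^{(\alpha)}(\phi w,\phi w)-\mathcal E^{(\alpha)}(w,\phi^2w)=\tfrac12\iint w(x)w(y)(\phi(x)-\phi(y))^2d\pi_\alpha.$$
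The right side is at most $M^2[\mathcal E^{(\alpha)}(\phi,\phi)-\alpha(\eta_\alpha,\phi^2)]$. Now use (F1). ∎

## 4. Proofs of Theorems 1 and 2

Fix $U\Subset D$. Operators without superscripts refer to $U$.

### Harmonic functions satisfy (R)

Let $u$ be harmonic. It is quasi-continuous on $D$ by (F2).

**Step 1: the weight.** Put
$$h=\frac{\eta_1}{1+H|u|},\qquad \rho=R_0h+p,$$
where $R_0=\lim_{\beta\downarrow0}R_\beta$. By (6), $h>0$ q.e. on $U^0$, so $\rho>0$ q.e. on $U$. Also $\rho\le1$, because
$$R_0\eta_1=\mathbf E_\cdot[1-e^{-\tau};\tau<\infty]\le1-p.$$
The resolvent equation gives $\rho=R_1(h+\rho)$. Thus $\rho\in\mathcal F^U$ and $\mathcal E(\rho,v)=(h,v)$ for $v\in\mathcal F^U$. So $\rho$ is a weight.

**Step 2: the error made by truncating.** Put $w=u_{jk}$, $s_1=(u-k)^+$, $s_2=(u+j)^-$ and $s=s_1+s_2$. Then $w=u-s_1+s_2$, and each $s_i(X_{t\wedge\tau})$ is a uniformly integrable submartingale. For every quasi-open $G\subset U$, optional stopping gives
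$$|w-Q^G_\alpha w|\le Q^G_\alpha s-s\le Q_\alpha s-s=:d_\alpha. \tag{7}$$

Let $q=1_{U^0}(Hs-s)$, which is nonnegative and finite q.e. We have
$$d_\alpha=q-\alpha R_\alpha q.$$
On $U^1$ both sides vanish. On $U^0$ the identity follows from $Q_\alpha Hs=Hs$ and the fact that $Hs=s$ off $U$.

By the resolvent equation and $d_\alpha\ge0$,
$$\alpha R_\beta d_\alpha=\alpha R_\alpha q-\alpha\beta R_\beta R_\alpha q\le\alpha R_\alpha q\le q\le Hs.$$
Pair this with $h$, use symmetry, and let $\beta\downarrow0$. Since $pd_\alpha=0$, we obtain
$$\alpha(d_\alpha,\rho)\le(Hs,h)=:\varepsilon_{jk}\qquad\text{for all }\alpha>0. \tag{8}$$
Here $s\le|u|$, $(H|u|,h)\le m(U)$, and $s\to0$ pointwise as $j,k\to\infty$. Hence $\varepsilon_{jk}\to0$ by dominated convergence.

**Step 3: regularity.** Let $M=j\vee k$. Since $|H_\alpha w|\le M\eta_\alpha$, (7) gives $|w-\alpha R_\alpha w|\le d_\alpha+M\eta_\alpha$. Lemma 9 and (8) yield
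$$\mathcal E^{(\alpha)}(\rho w,\rho w)\le M\varepsilon_{jk}+M^2\mathcal E(\rho,\rho)\qquad\text{for all }\alpha.$$
Thus $\rho w\in\mathcal F^U$ by (F1).

**Step 4: the equation.** Let $v\in\mathcal T_\rho$ vanish off $G=\{\rho>\varepsilon\}$. By (5), (7) and (8),
$$|\mathcal E(w,v)|=\lim_{\alpha\to\infty}\alpha|(w-Q^G_\alpha w,v)|\le\sup_\alpha\alpha(d_\alpha,\rho)\le\varepsilon_{jk}.$$
This proves (R).

### Condition (R) implies harmonicity

We verify (6). Testing $\mathcal E(\rho,\cdot)\ge0$ with $R_\alpha h$, $h\ge0$, gives $\alpha R_\alpha\rho\le\rho$. So $\rho$ is excessive. Put $w=u_{jk}$, $G_n=\{\rho>1/n\}$ and $\tau_n=\tau_{G_n}$.

**Step 1: $Q_\alpha^{G_n}w\to Q_\alpha w$ boundedly q.e. on $U$.** It suffices to show that a.s. $w(X_{t\wedge\tau_n})\to w(X_{t\wedge\tau})$ for all $t$. Let $T=\lim\tau_n\le\tau$. The claim is clear if $T=\infty$, or if $\tau_n=\tau$ for some $n$.

Otherwise $X_{\tau_n}\in U$ for all $n$, and quasi-left-continuity gives $X_{\tau_n}\to X_T\in\overline U\subset D$. By (F2), $\rho(X_{\tau_n})\le1/n$, $\rho(X_T)=0$ and $w(X_{\tau_n})\to w(X_T)$. Since $\rho>0$ q.e. on $U$, we have $X_T\notin U$, so $T=\tau$. The claim follows.

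**Step 2: an $L^1$ estimate.** Let $h\ge0$ be bounded with $R_\alpha h\le\rho$, and let $|\sigma|\le1$. Then $R^{G_n}_\alpha(\sigma h)\in\mathcal T_\rho$. By (5),
$$\Big|\int_{G_n}(w-Q_\alpha^{G_n}w)\,\sigma h\,dm\Big|\le\delta_{jk}.$$
Choose $\sigma=\operatorname{sgn}(w-Q_\alpha w)$ and let $n\to\infty$. This gives
$$\int_U|u_{jk}-Q_\alpha u_{jk}|\,h\,dm\le\delta_{jk}. \tag{9}$$

**Step 3: the set $U^0$.** Put
$$\psi=\rho-R_1\rho=\int_0^\infty e^{-t}(\rho-P_t\rho)\,dt\ge0.$$
On $U^0$ we have $P_t\rho\to0$ as $t\to\infty$, so $\psi>0$ q.e. there. Also $R_\alpha\psi=R_1\rho-\alpha R_\alpha R_1\rho\le\rho$. Take $h=\psi$ in (9) and let $\alpha\downarrow0$:
$$\int_{U^0}\big|u_{jk}-H(u^+\wedge k)+H(u^-\wedge j)\big|\,\psi\,dm\le\delta_{jk}.$$

Fix $j$ so large that $\delta_{jk}\le1$ for all $k\ge j$, and let $k\to\infty$. Fatou's lemma shows that $Hu^+<\infty$ a.e. on $U^0$. In the same way $Hu^-<\infty$ a.e. there. Both functions vanish on $U^1$. Letting $j=k\to\infty$ now gives $u=Hu$ a.e. on $U^0$. By (F2) and (F3), these statements hold q.e.

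**Step 4: the set $U^1$.** Here $Q_1=R_1$. By Lemma 7(b), $\rho(x)=\rho(y)$ $\pi$-a.e. Let $z=\tanh u$. The symmetry of $\pi$ and (9), with $\alpha=1$ and $h=\rho$, give
$$\tfrac12\iint(w(x)-w(y))(z(x)-z(y))\rho(x)\,d\pi=\int_{U^1}(w-R_1w)\,z\rho\,dm\le\delta_{jk}.$$
The integrand on the left is nonnegative. By Fatou's lemma, the same integral with $u$ in place of $w$ is zero. So $u(x)=u(y)$ $\pi$-a.e., and $u$ is invariant on $U^1$ by Lemma 7(a).

This proves (6), and hence Theorem 1. ∎

### Proof of Theorem 2

Assume (T). Each $u_{jk}$ is bounded and in $\mathcal F_{\rm loc}(D)$, so it lies in $\mathcal D(D)$. The function $\rho=R_1^U1$ is a weight, since $\mathcal E(\rho,v)=(1-\rho,v)$ for $v\in\mathcal F^U$. Also $\rho u_{jk}\in\mathcal F$, as a product of bounded elements of $\mathcal F$. By the density remark, $\delta_{jk}$ is at most the supremum in (T). So (R) holds.

Now assume (P) and (R). Given $U\Subset D$, choose $U\Subset V\Subset D$ and let $\rho$ be the weight on $V$ given by (R). Then $\rho\ge R_1^V\rho\ge c>0$ q.e. on $U$. Since $\{\rho>c/2\}$ is admissible with $f\in\mathcal F$, each $u_{jk}$ agrees on $U$ with an element of $\mathcal F$. If $v\in\mathcal C(U)$ and $|v|\le1$, then $cv\in\mathcal T_\rho$. So the supremum in (T) is at most $\delta_{jk}/c$.

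Finally, (T) is a local condition. Suppose it holds in open sets $D_i$ with union $D$. Given $U\Subset D$, choose finitely many $\phi_i\in\mathcal C(D_i)$ with $0\le\phi_i\le1$ and $\sum\phi_i=1$ on $U$. Writing $u_{jk}=\sum\phi_iu_{jk}$ on $U$, and $v=\sum\phi_iv$ for $v\in\mathcal C(U)$, gives (T) in $D$. ∎

## 5. Proof of Theorem 3

Clearly $4\Rightarrow2\Rightarrow3$. We prove $3\Rightarrow1\Rightarrow4$ for each fixed $U\Subset D$, with test functions in $\mathcal C(U)$. Take $f$ as in (2) for $G=U$, and put $g=u-f$. In Steps 1–3 we assume that $f\in\mathcal F$.

**Step 1: a maximal estimate.** This step does not use the equation. Let $B=\{|f|>\lambda\}$, with hitting time $\sigma_B$ and equilibrium potential $e_B=\mathbf E_\cdot e^{-\sigma_B}$. We have $e_B=1$ q.e. on $B$, and $\mathcal E_1(e_B,v)\ge0$ whenever $v\in\mathcal F$ is nonnegative q.e. on $B$ [FOT, §§2.1, 4.2]. Taking $v=e_B-R_1^E1_U$ gives
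$$\int_Ue_B\,dm\le\mathcal E_1(e_B,e_B)=\operatorname{Cap}(B)\le\lambda^{-2}\mathcal E_1(f,f).$$
Consequently
$$\int_U\mathbf P_x\Big(\sup_{t\le1}|f(X_t)|>\lambda\Big)m(dx)\le m(U)\wedge e\lambda^{-2}\mathcal E_1(f,f),$$
which is integrable in $\lambda$.

Put $Y=\sup_{t\le1}|u(X_{t\wedge\tau})|$. Then $Y\le\sup_{t\le1}|f(X_t)|+e^{1-\tau}|g(X_\tau)|$. By (4) and (2), it follows that $\mathbf E_\cdot Y\in L^1(U)$. The Markov property gives
$$\mathbf E_\cdot\sup_{t\le N}|u(X_{t\wedge\tau})|\le\sum_{n=0}^{N-1}P_n\mathbf E_\cdot Y\in L^1(U). \tag{10}$$
Moreover,
$$\sum_{n\ge0}P_n\eta_1=\mathbf E_\cdot\sum_{0\le n<\tau}e^{n-\tau}\le2.$$
Let $Z=1_{\{\tau<\infty\}}\sup_t|u(X_{t\wedge\tau})|$. Pairing (10) with $\eta_1$ and using symmetry gives
$$(\mathbf E_\cdot Z,\eta_1)\le2(\mathbf E_\cdot Y,1)<\infty.$$
Now $\eta_1>0$ on $U^0$, and $\mathbf E_\cdot Z=0$ on $U^1$. So the excessive function $\mathbf E_\cdot Z$ is finite a.e., and hence
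$$\mathbf E_xZ<\infty\quad\text{for q.e. }x\in U. \tag{11}$$

**Step 2: $3\Rightarrow1$.** By (10), the local supermartingale is a supermartingale for a.e. starting point. Thus $u\ge Q_\alpha u$ a.e., and the second formula in (5) gives statement 1.

**Step 3: $1\Rightarrow4$.** By the density remark and the first formula in (5), $u\ge Q_\alpha u$ a.e. on $U$ for every $\alpha>0$. Lemma 7 then shows that $u$ is invariant on $U^1$.

On $U^0$, (11) and dominated convergence give $Q_\alpha u\to Hu$ as $\alpha\downarrow0$. Hence the quasi-continuous function $q=1_{U^0}(u-Hu)$ on $U$ is nonnegative. Since $Q_\alpha Hu=Hu$, we also have
$$\alpha R_\alpha q=1_{U^0}(Q_\alpha u-Hu)\le q\quad\text{a.e.}$$
So $q$ is excessive. For q.e. starting point in $U^0$,
$$u(X_{t\wedge\tau})=Hu(X_{t\wedge\tau})+q(X_t)1_{\{t<\tau\}}$$
is therefore a martingale plus a supermartingale. Its supremum is integrable by (11).

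**Step 4: general $f\in\mathcal F_e$.** Choose a Borel function $0<a\le1$ with $f\in L^2(am)$. Time-change $X$ by the inverse of $C_t=\int_0^ta(X_s)ds$. The new process has the regular Dirichlet form $(\mathcal E,\mathcal F_e\cap L^2(am))$, with the same quasi-notions, jumping measure and class $\mathcal C(U)$ [CF, §5.2]. Its domain contains $f$, so Steps 1–3 apply to it.

We check that $C_\infty=\infty$ a.s. from q.e. point of $U^1$. The function $z=\mathbf E_\cdot[1-e^{-C_\tau}]$ is excessive and strictly positive on $U$, so it is invariant on $U^1$ by Lemma 7. Martingale convergence gives $z(X_t)\to1_{\{C_\infty=\infty\}}$, which proves the claim.

The two stopped processes are thus continuous time changes of one another. Statements 3 and 4 transfer between them by optional stopping, and statement 1 is unchanged. ∎

## 6. Proofs of Theorem 4 and Corollary 5

For (a) and (b), fix $W\Subset V\Subset D$ and choose $W\Subset U\Subset V$. Operators refer to $U$. By uniform integrability, $H|u|$ and $Q_\alpha|u|$ are finite q.e.

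**Part (a).** Let $|u|\le L$ on $V$. Put $g=u1_{V^c}$, $w=L+1-u$ and $M=2L+1$, so that $1\le w\le M$ on $U$. Superharmonicity gives
$$u-\alpha R_\alpha u\ge H_\alpha u\ge-L\eta_\alpha+H_\alpha g.$$
Therefore
$$w-\alpha R_\alpha w+H_\alpha g^+\le M\eta_\alpha+H_\alpha g^-.$$

Take $\phi\in\mathcal C(U)$ with $0\le\phi\le1$ and $\phi=1$ on $W$. Multiply the last inequality by $\alpha\phi^2w$ and integrate. Lemma 9 and (4) give
$$\mathcal E^{(\alpha)}(\phi w,\phi w)+\iint\alpha R_\alpha(\phi^2)(x)\,g^+(y)\,J(dx,dy)\le M^2\mathcal E(\phi,\phi)+M\iint_{U\times V^c}u^-(y)\,J(dx,dy).$$
The right side is finite and independent of $\alpha$. Let $\alpha\to\infty$. The first term shows that $\phi w\in\mathcal F$, hence $\phi u\in\mathcal F$. By Fatou's lemma, the second shows that $\iint_{W\times V^c}u^+(y)\,J(dx,dy)<\infty$.

**Part (b).** Put $g=|u|1_{V^c}$ and $h=1/(1+H_1g)$. By (P), $R_1h\ge c>0$ q.e. on $W$. By (4),
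$$c\iint_{W\times V^c}|u(y)|\,J(dx,dy)\le(H_1g,h)\le m(U).$$

**Part (c).** Choose $U\Subset D$ containing $\operatorname{supp}\phi$. Let $\xi=\lim_{t\to\infty}u(X_{t\wedge\tau})$, and define on $E$
$$q_k=\mathbf E_\cdot(\xi-k)^+,\qquad w_k=(u-q_k)^+.$$
Since $u\le\mathbf E_\cdot\xi\le k+q_k$, we have $0\le w_k\le k$. Also $w_k\uparrow u^+$ q.e. The process $q_k(X_{t\wedge\tau})$ is a right-continuous martingale, so $w_k$ is subharmonic in $U$.

Apply part (a), Theorem 3 and the density remark to $-w_k$ in $U$. They give $w_k\in\mathcal F_{\rm loc}(U)$ and $\mathcal E(w_k,\phi^2w_k)\le0$. The Leibniz rule for $\mu^c$ and the algebraic identity in the proof of Lemma 9 yield
$$\mathcal E(\phi w_k,\phi w_k)=\mathcal E(w_k,\phi^2w_k)+I(w_k,\phi)\le I(u^+,\phi).$$
By the Banach–Saks theorem, the Cesàro means of a subsequence of $(\phi w_k)$ are $\mathcal E$-Cauchy. They converge a.e. to $\phi u^+$. Hence $\phi u^+\in\mathcal F_e$, with the stated bound. ∎

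**Proof of Corollary 5.** By Theorem 3 applied to $\pm u$, it suffices to show that a harmonic $u$ lies in $\mathcal D(D)$. In case (i), apply Theorem 4(a) to $u$ or $-u$. In case (ii), apply parts (b) and (a).

In case (iii), let $U\Subset V\Subset D$ and choose $\phi$ for $K=\overline V$. Part (c), applied to $\pm u$, gives $f=\phi u\in\mathcal F_e$. Then (2) holds for $G=U$ by (C1). ∎

## 7. Sharpness

In Examples 1–3, $E=\mathbb R^2$ with Lebesgue measure, $D=\{|x|<1/2\}$ and $b=(2,0)$. Functions are zero wherever they are not specified.

In Examples 1 and 2, $X$ has generator
$$\mathcal Lu=\Delta u+u(\cdot+b)+u(\cdot-b)-2u.$$
This Lévy process is irreducible, Feller and strong Feller, so (P) holds. Put $\ell=\log(1/|x|)$ and, on $D\setminus\{0\}$,
$$a_\gamma=-\Delta\ell^\gamma=\gamma(1-\gamma)|x|^{-2}\ell^{\gamma-2}.$$
For $1/2\le\gamma<1$, we have $a_\gamma\in L^1(D)$, the identity holds in distributions on $D$, and $\ell^\gamma$ is not in $W^{1,2}$ near $0$.

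**Example 1: (C2) can fail for a harmonic function satisfying (C0) and (C1).** Let $u(x\pm b)=\pm a_{1/2}(x)$ for $x\in D\setminus\{0\}$. Then $u=0$ on $D$, (C1) holds, and $\mathcal E(u,v)=0$ for $v\in\mathcal C(D)$. So $u$ is harmonic by Theorem 3.

For a disc $U\Subset D$ centred at $0$, the function in (C2) is $F=2R_0^Ua_{1/2}$. It solves $(2-\Delta)F=2a_{1/2}$ in $U$. If $F$ belonged to $(\mathcal F^U)_e=W_0^{1,2}(U)$, then $\Delta(F-2\ell^{1/2})=2F$ would lie in $L^2(U)$. This would force $\ell^{1/2}\in W^{1,2}_{\rm loc}(U)$, which is false. So (C2) fails. Since $u$ is not locally in $\mathcal F_e$ on $E$, it is also outside the class of [KLM].

Now replace $a_{1/2}$ by $|x|^{-2}$. We still have $\mathcal E(u_{kk},v)=0$ for all $k$ and all $v\in\mathcal C(D)$. But (C1) fails, so $u$ is not harmonic, by Theorem 4(b). Thus the two truncation levels in (R) and (T) must vary independently.

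**Example 2: the weak equation misses some harmonic functions.** For $1/2\le\gamma\le1$ and $x\in D\setminus\{0\}$, let
$$u(x)=\ell^\gamma(x),\qquad u(x+b)=2\ell^\gamma(x)+a_\gamma(x).$$
Then $u\ge0$, and $\mathcal Lu=0$ on $D\setminus\{0\}$. For $v\in\mathcal C(D)$,
$$\mathcal E(u\wedge k,v)=\int v\,d\sigma_k+\int_D v\,\big[a_\gamma1_{\{u<k\}}+2(u\wedge k)-u(\cdot+b)\wedge k\big]dx.$$
Here $\sigma_k$ is the uniform measure on the circle $\{\ell^\gamma=k\}$, of mass $2\pi\gamma k^{1-1/\gamma}$. The bracket tends to $0$ in $L^1(D)$ by dominated convergence. By Theorem 2, $u$ is harmonic exactly when $\gamma<1$.

For these $\gamma$, the function $u$ satisfies (C1) and lies in $L^r(D)$ for every $r<\infty$. Yet $u\notin\mathcal D(D)$, because its gradient is not square integrable near $0$. So truncation is necessary in Theorems 1 and 2.

**Example 3: the weight is necessary.** Replace $\Delta$ by $\partial_1^2$ in $\mathcal L$. For $x\in D$ with $x_2\ne0$, let
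$$u(x)=\sin(x_1/x_2),\qquad u(x+b)=(2+x_2^{-2})\sin(x_1/x_2).$$
The process stays on a horizontal line. On each such line, $u$ is bounded, is smooth in $D$, and satisfies $\mathcal Lu=0$ in $D$. So $u$ is harmonic by Itô's formula.

We have $|u|\le1$ on $D$, but $\partial_1u\notin L^2_{\rm loc}(D)$. Hence neither $u$ nor any $u_{jk}$ lies in $\mathcal F_{\rm loc}(D)$. Thus (R) cannot be replaced by (T) in Theorem 1, and (C0) alone does not suffice in Corollary 5.

**Example 4: no local criterion can replace (R).** Compactify $\{0,1,2,\dots\}$ by a limit $\omega_0$ of the even integers and a limit $\omega_1$ of the odd integers. Let $m(\{n\})=2^{-n}$, $m(\{\omega_0,\omega_1\})=0$, and
$$\mathcal E(f,f)=\sum_{n\ge0}2^{-n}(f(n+1)-f(n))^2,\qquad\mathcal F=L^2(m).$$
This form is regular and irreducible, and $\omega_0,\omega_1$ have zero capacity. From $n\ge1$, the process jumps up at rate $1$ and down at rate $2$.

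The function $u(n)=2^n$ is harmonic in each of the open sets
$$D_0=\{2,4,\dots\}\cup\{\omega_0\},\qquad D_1=\{1,3,\dots\}\cup\{\omega_1\}.$$
Indeed, the first jump leaves the set, and $\frac13 2^{n+1}+\frac23 2^{n-1}=2^n$.

However, $U=E\setminus\{0,1\}\Subset D_0\cup D_1$, and $X_{\tau_U}=1$ a.s. from every $n\ge2$. So $Hu(n)=2\ne u(n)$, and $u$ is not harmonic in $D_0\cup D_1$. Without (P), harmonicity therefore need not be a local property, and no condition that is local in $D$ can characterize it for all forms.
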